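\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,parskip,algorithm,algorithmic}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathsf N}
\newcommand{\ind}{\mathbb I}
\newcommand{\eps}{\epsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\tO}{\widetilde O}
\newcommand{\Qn}{Q_{\mathsf{noise}}}
\newcommand{\KL}[2]{D_{\mathsf{KL}}(#1\,\|\,#2)}
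\newcommand{\TV}[2]{D_{\mathsf{TV}}(#1,#2)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nrm}[1]{\lVert #1\rVert}

\title{Optimal noise dependence for high-accuracy log-concave sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithms and in every dimension, the cost of gradient noise in sampling from an
$\alpha$-strongly log-concave distribution with condition number $\kappa$. Suppose the noise has sub-exponential norm $\sigma$ and variance at most $\nu^2$ in each direction. Then
$\tO(\kappa+\sqrt\kappa\,d^{1/4}+\sigma/\sqrt\alpha+\nu^2/\alpha)$ expected queries give total variation error $\delta$ from a cold start, with polylogarithmic dependence on $1/\delta$. The previous bound was $\tO(\kappa\sqrt d+\sigma^2/\alpha)$. If the noise only has total variance $\sigma^2$, its cost remains additive and is of order $\sigma\nu/(\alpha\delta)$ for small $\delta$. We prove matching lower bounds for these noise terms and for every finite moment assumption. The improvement extends to smooth non-log-concave targets.
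\end{abstract}

\section{Introduction}

We consider sampling from $\mu\propto e^{-f}$ on $\R^d$ when $f$ is accessible only through unbiased estimates of its gradient. Our main result is a sampler whose query complexity is the sum of a noise-free term and a noise term, and the noise term is optimal up to logarithms. In this introduction $f$ is $\alpha$-strongly convex and $\beta$-smooth, $\kappa=\beta/\alpha$, and $\delta$ is the desired total variation error.

\citet{CCDR} discovered that noise is compatible with \emph{high accuracy}, meaning a cost polylogarithmic in $1/\delta$. Their main theorem (Theorem 3.4 there) gives
\begin{equation}\label{eq:old}
\tO\Bigl(\kappa\sqrt d+\frac{\sigma^2}{\alpha}\Bigr)\ \text{ for sub-exponential norm }\sigma,
\qquad
\tO\Bigl(\kappa\sqrt d\,\Bigl(1+\frac{\sigma^2}{\alpha\delta}\Bigr)\Bigr)\ \text{ for variance }\sigma^2.
\end{equation}
In the second case they prove a lower bound $\Omega(\sigma^2/(\alpha\delta))$, a factor $\kappa\sqrt d$ below their upper bound, and they ask for lower bounds that depend on the dimension. \citet{OW} have since obtained tight bounds under a variance constraint when the dimension is fixed. In high dimension, \eqref{eq:old} is to our knowledge still the best guarantee with this dependence on $\delta$. The hard instances of \citet{CCDR}, and the earlier ones of \citet{CBL}, put all the noise in one coordinate. \citet{CBL} ask whether nearly isotropic noise is cheaper.

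Meanwhile, high-accuracy sampling with \emph{exact} gradients has advanced quickly. Known bounds include $\tO(\kappa^{2/3}d^{1/3})$ \citep{Exact} and $\tO(\kappa d^{1/5})$ \citep{Cloud}. Reflected versions of the proximal sampler attain $\tO(\sqrt\kappa\,d^{1/4})$ from a warm start \citep{PBPS,RPD}, and $\tO(\kappa^{6/7}d^{1/4})$ without one \citep{RPD}. If a small power of $1/\delta$ is allowed, the exponent of $d$ can be made arbitrarily small \citep{OAI,Guo}. These guarantees do not cover noisy gradients.

A separate line of work shows that piecewise deterministic processes keep their invariant law when gradients are replaced by unbiased estimates \citep{Pakman,BPS,ZigZag}. We use this principle inside a reflected proximal sampler and quantify how much the noise slows it down.

\subsection{Contributions}

Let $\nu^2$ bound the operator norm of the noise covariance. One can always take $\nu\lesssim\sigma$, and $\nu\asymp\sigma/\sqrt d$ for isotropic Gaussian noise. From a cold start, we replace \eqref{eq:old} by
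\begin{equation}\label{eq:new}
\tO\Bigl(\kappa+\sqrt\kappa\,d^{1/4}+\frac{\sigma}{\sqrt\alpha}+\frac{\nu^2}{\alpha}\Bigr)
\qquad\text{and}\qquad
\tO\Bigl(\kappa+\sqrt\kappa\,d^{1/4}+\frac{\sigma}{\sqrt\alpha}+\frac{\sigma\nu}{\alpha\delta}\Bigr),
\end{equation}
respectively (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). There are three gains. With light tails, the total size $\sigma$ of the noise enters linearly, and only its largest directional variance is paid in full. With heavy tails, the noise term no longer multiplies $\kappa\sqrt d$. In both cases the noise-free term is smaller.

Both noise terms in \eqref{eq:new} are necessary, already for Gaussian targets, once $\nu\gtrsim\sqrt\alpha\,\delta$ (Theorem~\ref{thm:lower}). We also obtain matching bounds when only a $p$-th moment is finite, for every $p>1$. As an example, take $\kappa=O(1)$ and light-tailed noise with $\nu^2\asymp\alpha$ and $\sigma^2\asymp\alpha d$. Then \eqref{eq:old} gives $\tO(d)$, while the minimax complexity is $\widetilde\Theta(\sqrt d)$. This answers the question of \citet{CBL} and supplies a dimension-dependent lower bound.

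Finally, for smooth $f$ we improve each of the three cases of the main theorem of \citet{CCDR}: log-Sobolev, Poincar\'e, and weakly log-concave targets (Theorem~\ref{thm:general}).

Our upper and lower bounds count queries in expectation. We do not claim that the noise-free term is optimal, and we do not treat H\"older gradients or value queries.

\section{Preliminaries}

The following assumption is in force throughout. Algorithms know the numerical parameters in our hypotheses, but not the noise distribution or its covariance.

\begin{assumption}[Smoothness and oracle]
The gradient $\nabla f$ is $\beta$-Lipschitz. A query at $x$ returns $g=G(x,\omega)$, where $G$ is measurable and $\omega$ is a fresh uniform variable on $[0,1]$. We call $\xi=g-\nabla f(x)$ the noise.
\end{assumption}

We summarize the noise by a truncation level, a directional variance, and the bias that truncation can cause.

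\begin{definition}[Oracle type]
An oracle has \emph{type} $(M,\nu,b)$ if, for every $x$ and every unit vector $e$, we have $\E\xi=0$ and
\[
\PP(\nrm\xi>M)\le\tfrac14,\qquad
\E\bigl[\ip e\xi^2\,\ind\{\nrm\xi\le7M\}\bigr]\le\nu^2,\qquad
\E\bigl[|\ip e\xi|\,\ind\{\nrm\xi>M\}\bigr]\le b.
\]
\end{definition}

In the next three examples, $b>0$ is arbitrary.

\begin{example}[Light tails]\label{ex:light}
Suppose $\E e^{\nrm\xi/\sigma}\le2$ and $\E\xi\xi^\top\preceq\nu^2I$. Integrating the tail gives type $(M,\nu,b)$ with $M=O(\sigma\log(2+\sigma/b))$.
\end{example}

\begin{example}[Finite variance]\label{ex:var}
Suppose $\E\nrm\xi^2\le\sigma^2$ and $\E\xi\xi^\top\preceq\nu^2I$, with $\nu\le\sigma$. By the Cauchy--Schwarz and Chebyshev inequalities, we can take $M=2\sigma+\sigma\nu/b$.
\end{example}

\begin{example}[Finite $p$-th moment]\label{ex:p}
Suppose $\E\nrm\xi^p\le\sigma^p$ for some $p>1$. We can take $M=4\sigma+(\sigma^p/b)^{1/(p-1)}$. For $p\ge2$ we can take $\nu^2=\sigma^2$, and for $p<2$ we can take $\nu^2=\sigma^p(7M)^{2-p}\le7Mb$.
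\end{example}

Discarding outliers reduces the problem to bounded noise with a small bias.

\begin{definition}[Bounded oracle]
An oracle is \emph{$(M,\nu,b)$-bounded} if, for every $x$, we have $\nrm\xi\le M$ almost surely, $\E\xi\xi^\top\preceq\nu^2I$, and $\nrm{\E\xi}\le b$.
\end{definition}

\begin{lemma}[Trimming]\label{lem:trim}
Given an oracle of type $(M,\nu,b)$ and an integer $k\ge1$, there is a $(7M,2\nu,2b)$-bounded oracle each of whose calls can be simulated with $2k$ queries, up to total variation error $2e^{-k/8}$.
\end{lemma}

Like \citet[Lemma 2.1]{CCDR}, we also need approximate proximal points.

\begin{lemma}[Proximal point]\label{lem:prox}
Let $\beta\eta\le1/2$ and let $x^\star$ solve $x^\star=y-\eta\nabla f(x^\star)$. With $O(\log(2+\nrm{\nabla f(y)}/M))$ calls to an $(M,\nu,b)$-bounded oracle, one can find $\bar x$ with $\nrm{\bar x-x^\star}\le3\eta M$.
\end{lemma}

\paragraph{Notation.}
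We write $\gamma=\N(0,I)$, $S(\cdot)$ for differential entropy, and $\nrm Z_2=(\E\nrm Z^2)^{1/2}$. Inside a divergence, a random variable stands for its law. A distribution $\mu$ satisfies a log-Sobolev inequality (LSI) with constant $C$ if $\KL\rho\mu\le\frac C2\E_\rho\nrm{\nabla\log(\rho/\mu)}^2$ for all $\rho$. It satisfies a Poincar\'e inequality with constant $C$ if $\operatorname{Var}_\mu\psi\le C\,\E_\mu\nrm{\nabla\psi}^2$ for all smooth $\psi$. Both hold with $C=1/\alpha$ when $f$ is $\alpha$-strongly convex. The symbols $\lesssim$ and $O$ suppress universal constants, and $\tO$ also suppresses logarithms of the parameters, including $1/\delta$.

\section{Accelerated sampling with stochastic gradients}\label{sec:upper}

The argument has three parts. Section~\ref{ssec:reflect} recalls the reflected proximal sampler and gives an entropy inequality for its reflection step. Section~\ref{ssec:turn} constructs its other step from stochastic gradients. Section~\ref{ssec:main} combines the two.

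In these three subsections, $f$ is convex, $\mu$ satisfies an LSI with constant $1/\alpha$, and $\kappa=\beta/\alpha\ge1$. Fix $\delta\in(0,1/2]$ and a bound $\Delta$ on the initial KL divergence. Until Theorem~\ref{thm:main} we work with an $(M,\nu,b)$-bounded oracle, increasing $M$ if necessary so that $M\ge\sqrt\beta$. For a large universal constant $A$, set
\begin{equation}\label{eq:par}
N=\kappa+\sqrt\kappa\,(d+\Delta)^{1/4}+\frac M{\sqrt\alpha}+\frac{\nu^2}\alpha,\quad
R=A\log\frac N\delta,\quad \tau=\frac1{ARN},\quad h=\frac\tau{\sqrt\alpha},\quad \eps=\frac\delta{A^2}.
\end{equation}
We assume $b\le\sqrt\alpha\,\eps$. For large $A$ these choices give
\begin{equation}\label{eq:small}
hM\le\frac1{AR},\quad \beta h^2\sqrt{d+\Delta}\le\frac1{AR},\quad
\frac{\beta h}{\sqrt\alpha}\le\frac1A,\quad \frac{\nu^2\tau}\alpha\le\frac1A,\quad
hb\le\tau\eps,\quad e^{-R}\le\tau\eps^2.
\end{equation}

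\subsection{The reflected proximal sampler}\label{ssec:reflect}

Let $\Pi$ be the law of $(X,X+hZ)$, where $X\sim\mu$ and $Z\sim\gamma$ are independent. Write $\mu_h=e^{-f_h}$ for its second marginal. Given $Y=y$, the first coordinate has law
\[
\Pi_y(x)\propto\exp\Bigl(-f(x)-\frac{\nrm{x-y}^2}{2h^2}\Bigr),
\]
whose mean we call $m(y)$. The function $f_h$ is convex by Pr\'ekopa's theorem, and differentiating the convolution gives
\begin{equation}\label{eq:score}
\nabla f_h(y)=\frac{y-m(y)}{h^2}=\E_{\Pi_y}\nabla f.
\end{equation}

The proximal sampler \citep{LST,CCSW} redraws the two coordinates in turn and needs about $\tau^{-2}$ iterations. \citet{PBPS} and \citet{RPD} reflect them instead. The map $Y\mapsto2X-Y$ preserves $\Pi$, and a \emph{half-turn} of a harmonic oscillator approximately sends $X$ to $2m(Y)-X$. They prove convergence in $\chi^2$ on the time scale $\tau^{-1}$, which is efficient from a warm start.

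To start cold, we work with relative entropy. Let $\nabla\varphi_Y$ be the Brenier map from the law of $Y$ to $\mu_h$, and define
\[
\cC(X,Y)=h^{-2}\,\E\ip{X-m(Y)}{Y-\nabla\varphi_Y(Y)}.
\]
This is a discrete analogue of the corrector that \citet{Lu} introduced for underdamped Langevin dynamics. Related transport estimates for Hamiltonian Monte Carlo appear in \citet{BR}.

\begin{proposition}[Reflection inequality]\label{prop:reflect}
Suppose $H=\KL{(X,Y_-)}\Pi<\infty$, and let $Y_+=2X-Y_-$. Then $|\cC(X,Y_\pm)|\le3H/\tau$, and
\[
\KL{Y_-}{\mu_h}+\KL{Y_+}{\mu_h}+4\KL X\mu\le4H+\cC(X,Y_-)+\cC(X,Y_+).
\]
\end{proposition}

The inequality has no discretization error. If the half-turn reverses the sign of $\cC$, the correctors telescope along the chain. A randomly chosen marginal then carries only a fraction of the joint entropy.

\subsection{A half-turn with stochastic gradients}\label{ssec:turn}

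As in \citet{PBPS} and \citet{RPD}, and in the spirit of the boomerang sampler \citep{Boom}, we freeze one gradient $\hat g$ and follow a harmonic flow. Those works correct for the residual force $g-\hat g$ by bounces. We use small momentum kicks of exponentially distributed length. They are motivated by the identity
\[
\E\bigl[(1+\ip pv)\,(\psi(p-uv)-\psi(p))\bigr]=-\E\ip v{\nabla\psi(p)},
\qquad p\sim\gamma,\quad u\sim\mathsf{Exp}(1).
\]
Thus kicks at the formal rate $1+\ip pv$ act on a Gaussian momentum exactly like the force $-v$. The right side is linear in $v$, so unbiased noise averages out. Exact samplers with small velocity jumps, under other jump rules, were introduced by \citet{MRZ}.

Since a rate must be nonnegative, we clip it smoothly. Let
\[
\phi(s)=\log\frac{1+e^{s-R}}{1+e^{-s-R}},\qquad \zeta(s)=s-\phi(s),\qquad
\vartheta(p,v)=\nrm v\,\zeta\Bigl(\frac{\ip pv}{\nrm v}\Bigr),\qquad \vartheta(p,0)=0.
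\]
Both $\phi$ and $\zeta$ are odd and increasing, and $|\zeta|\le R$.

\begin{algorithm}[ht]
\caption{$\mathsf{HalfTurn}(x,y)$}\label{alg:turn}
\begin{algorithmic}
\STATE Compute $\bar x$ from $y$ by Lemma~\ref{lem:prox} with $\eta=h^2$. Draw $\tilde x\sim\N(\bar x,h^2I)$ and query $\hat g$ at $\tilde x$.
\STATE Define $B(x')=1+2Rh\,(2M+\beta\nrm{x'-\tilde x})$. Set $x_0=x$ and draw $p_0\sim\gamma$.
\STATE For $t\in[0,\pi]$, follow $\dot x_t=hp_t$ and $\dot p_t=-(x_t-y)/h-h\hat g$, with the following interruptions.
\FOR{each ring of a clock with intensity $\frac32B(x_t)$}
\STATE Query $g$ at $x_t$ and set $v=h(g-\hat g)/B(x_t)$.
\STATE With probability $\frac23(1+\vartheta(p_t,v))$, draw $u\sim\mathsf{Exp}(1)$ and replace $p_t$ by $p_t-uv$.
\ENDFOR
\STATE Return $x_\pi$.
\end{algorithmic}
\end{algorithm}

The choice of $B$ ensures $\nrm v\le1/(2R)$, and hence $|\vartheta|\le1/2$. The flow is explicit, so the clock can be simulated without queries.

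\begin{proposition}[Half-turn guarantee]\label{prop:turn}
Suppose $H=\KL{(X,Y)}\Pi<\infty$, and let $X'=\mathsf{HalfTurn}(X,Y)$. There is a number $D\ge0$ such that the following hold, with a universal constant $C_0$ independent of $A$.
\begin{enumerate}
\item[(a)] $\KL{(X',Y)}\Pi+D/3\le H+20\tau\eps\,(\sqrt H+\eps)$.
\item[(b)] $|\cC(X,Y)+\cC(X',Y)|\le C_0\sqrt{H/\alpha}\,\bigl(\beta h\,(\sqrt H+\eps)+b+\nu\sqrt D\bigr)$.
\item[(c)] The expected number of oracle calls is $O\bigl(\log(N+H)+\sqrt{H/(d+\Delta)}\bigr)$.
\end{enumerate}
\end{proposition}

\begin{remark}[The two noise scales]
The norm $M$ of the noise only restricts the step size, through $hM\lesssim1/R$. Noise also creates friction, which spoils the reflection. By (b), the corrector feels this friction only through the directional scale $\nu$. By (a), the friction is paid for by a drop in entropy, so the numbers $D$ can be summed along the chain.
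\end{remark}

\subsection{Log-concave sampling}\label{ssec:main}

The sampler runs the reflected chain for a random time and then keeps one coordinate.

\begin{algorithm}[ht]
\caption{One epoch, started at $X_0$}\label{alg:epoch}
\begin{algorithmic}
\STATE Let $n=\lceil A/\tau\rceil$. Draw $Y_0\sim\N(X_0,h^2I)$, and draw $J$ uniformly from $\{0,\dots,n-1\}$.
\FOR{$k=0,\dots,J-1$}
\STATE Set $Y_{k+1}=2X_k-Y_k$ and $X_{k+1}=\mathsf{HalfTurn}(X_k,Y_{k+1})$.
\ENDFOR
\STATE With probability $4/5$ return $X_J$. Otherwise return a draw from $\Pi_{Y_J}$.
\end{algorithmic}
\end{algorithm}

We run $\lceil R\rceil$ epochs. The conditional draw is implemented by first-order rejection sampling (Lemma~\ref{lem:fors}), and the bounded oracle by Lemma~\ref{lem:trim}.

\begin{theorem}[Main theorem]\label{thm:main}
There is a universal constant $c>0$ with the following property. Let $f$ be convex, let $\mu$ satisfy an LSI with constant $1/\alpha$, and let $\kappa=\beta/\alpha\ge1$ and $\delta\in(0,1/2]$. Suppose the oracle has type $(M,\nu,b)$ with $b\le c\sqrt\alpha\,\delta$. Given a draw from $\mu_0$ with $\KL{\mu_0}\mu\le\Delta$, one can sample from a law $\hat\mu$ with $\TV{\hat\mu}\mu\le\delta$ using
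\[
O\Bigl(N\log^4\frac N\delta\Bigr)\quad\text{expected queries, where}\quad
N=\kappa+\sqrt\kappa\,(d+\Delta)^{1/4}+\frac M{\sqrt\alpha}+\frac{\nu^2}\alpha.
\]
If $f$ is $\alpha$-strongly convex, it suffices to be given any point within distance $r_0$ of its minimizer. The bound then holds with $\Delta=O(d\log(2\kappa))$ and with $\log((N+\alpha r_0^2)/\delta)$ in place of $\log(N/\delta)$.
\end{theorem}

Substituting Examples~\ref{ex:light}--\ref{ex:p} with $b=c\sqrt\alpha\,\delta$ gives the following.

\begin{corollary}\label{cor:main}
If $f$ is $\alpha$-strongly convex, then $\tO(\kappa+\sqrt\kappa\,d^{1/4}+\Qn)$ expected queries suffice, where
\begin{equation}\label{eq:Qn}
\Qn=\begin{cases}
\sigma/\sqrt\alpha+\nu^2/\alpha&\text{for light tails (Example~\ref{ex:light})},\\[2pt]
\sigma/\sqrt\alpha+\sigma\nu/(\alpha\delta)&\text{for finite variance (Example~\ref{ex:var})},\\[2pt]
\sigma^2/\alpha+(\sigma/\sqrt\alpha)^{p/(p-1)}\,\delta^{-1/(p-1)}&\text{for a finite $p$-th moment (Example~\ref{ex:p})}.
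\end{cases}
\end{equation}
In the last case the constant depends on $p$.
\end{corollary}

\begin{remark}[Optimality]
In the range covered by Theorem~\ref{thm:lower}, the whole bound is minimax optimal up to logarithms whenever $\Qn\gtrsim\kappa+\sqrt\kappa\,d^{1/4}$. For light tails this holds when $\nu^2\gtrsim\beta$ and $\sigma^2\gtrsim\beta\sqrt d$. For the other two classes it holds for all sufficiently small $\delta$.
\end{remark}

\subsection{Application: weaker assumptions on the target}

With step size $1/(2\beta)$, the conditional laws of the ordinary proximal sampler are well-conditioned even if $f$ is not convex. We can therefore sample them with Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:general}
Let $f$ be $\beta$-smooth, not necessarily convex, and let $\delta\in(0,1/2]$. Suppose we are given a draw from $\mu_0$ with $\log(1+\chi^2(\mu_0\,\|\,\mu))\le\Delta$. Define an integer $T$, with a large enough universal constant, in one of the following ways.
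\begin{enumerate}
\item If $\mu$ satisfies an LSI with constant $C_{\mathsf{LSI}}$, let $T\asymp(1+\beta C_{\mathsf{LSI}})\log((2+\Delta)/\delta)$.
\item If $\mu$ satisfies a Poincar\'e inequality with constant $C_{\mathsf{PI}}$, let $T\asymp(1+\beta C_{\mathsf{PI}})(\Delta+\log(1/\delta))$.
\item If $\mu$ is log-concave, let $T\asymp1+\beta W_2^2(\mu_0,\mu)/\delta^2$.
\end{enumerate}
Suppose the oracle has type $(M,\nu,b)$ with $b\le c'\sqrt\beta\,\delta/T$, for a small universal $c'>0$. Then total variation error $\delta$ is attainable with
\[
\tO\Bigl(T\,\Bigl(d^{1/4}+\frac M{\sqrt\beta}+\frac{\nu^2}\beta\Bigr)\Bigr)\quad\text{expected queries}.
\]
\end{theorem}

\begin{remark}[Comparison]
In the same three cases, \citet[Theorem 3.4]{CCDR} use $\tO(T(d^{1/2}+M^2/\beta))$ calls to a possibly batched oracle. Up to constants, their tail condition on that oracle implies ours with the same $M$ and with $\nu\le7M$. So $d^{1/2}$ improves to $d^{1/4}$ under their hypotheses for smooth $f$. The noise term improves as well when $\nu\ll M$ and $M\gg\sqrt\beta$.
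\end{remark}

\section{Lower bound: both noise scales are necessary}\label{sec:lower}

\subsection{A dimension-dependent lower bound}

\begin{theorem}[Lower bound]\label{thm:lower}
Let $0<\delta\le1/40$ and $100\sqrt\alpha\,\delta\le\nu\le\sigma\le\nu\sqrt d$. Fix one of the three classes of unbiased oracles in Examples~\ref{ex:light}--\ref{ex:p}, taking $\nu=\sigma$ for the third. Suppose an algorithm has total variation error at most $\delta$ and makes at most $Q$ expected queries, for every target $\N(\theta,\alpha^{-1}I)$ with $\alpha\nrm\theta^2\le d$ and every oracle in the class. Then $Q\gtrsim\Qn$, with $\Qn$ as in \eqref{eq:Qn}. For the third class the constant depends on $p$.
\end{theorem}

The main construction hides a sign in each of about $\sigma^2/\nu^2$ coordinates of $\theta$, and each query reveals at most one sign. The signs of a true sample correlate with the hidden ones. An algorithm can produce this correlation only in coordinates that it has seen. The origin is within distance $\sqrt{d/\alpha}$ of every $\theta$, so the bound is not an initialization cost.

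\subsection{Relation to earlier lower bounds}

With one hidden coordinate, our construction is a signed version of the rare-spike oracle of \citet[Proposition 4.1]{CCDR}. The term $(\sigma/\sqrt\alpha)^{p/(p-1)}\delta^{-1/(p-1)}$ is their lower bound. Corollary~\ref{cor:main} shows that it is attained with no extra polynomial factor in $d$ or $\kappa$.

\citet{CCDR} also note that the argument of \citet{CBL} gives $\Omega(\sigma^2/\alpha)$ for light tails. This is consistent with our upper bound, because the noise in that construction lies in one direction and so $\nu\asymp\sigma$. The new content of Theorem~\ref{thm:lower} is the range $\nu\ll\sigma$. At the isotropic end $\sigma=\nu\sqrt d$, it gives $\Omega(\nu\sqrt{d/\alpha})$ for light tails and $\Omega(\nu^2\sqrt d/(\alpha\delta))$ for finite variance.

\section{Conclusion}

For smooth strongly log-concave targets, gradient noise has an additive cost, given up to logarithms by \eqref{eq:Qn}. The remaining gap is in the noise-free term. The additive $\kappa$ comes only from the term $\beta h\sqrt H$ in Proposition~\ref{prop:turn}(b), and we do not know whether it can be removed. It is also open whether the smaller dimension exponents known for exact gradients are compatible with the optimal noise term.

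\appendix

\section{Implementation of the auxiliary oracles}

\begin{proof}[Proof of Lemma~\ref{lem:trim}]
We use the standard majority rule for locating a center \citep[see][]{HS}. Draw $k$ gradients at $x$, and choose one, $g_0$, that is within $2M$ of more than half of them. Then draw up to $k$ fresh gradients and return the first that is within $4M$ of $g_0$. If either search fails, return $0$.

By Hoeffding's inequality, with probability at least $1-e^{-k/8}$ more than half of the first batch is within $M$ of $\nabla f(x)$. Then $g_0$ exists, and $\nrm{g_0-\nabla f(x)}\le3M$ because two majorities intersect. The acceptance event $\mathcal S$ for a fresh gradient then satisfies
\[
\{\nrm\xi\le M\}\subseteq\mathcal S\subseteq\{\nrm\xi\le7M\}.
\]
So $\PP(\mathcal S)\ge3/4$, and the second search fails with probability at most $4^{-k}$.

Define the new oracle as the output conditioned on the majority event and on success of the second search. Its noise is a mixture of the laws of $\xi$ given $\mathcal S$. Each of these is bounded by $7M$ and has directional second moments at most $\frac43\nu^2$. Its mean is $-\E[\xi\,\ind_{\mathcal S^c}]/\PP(\mathcal S)$, which has norm at most $\frac43b$.
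\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prox}]
Set $x_0=y$ and $x_{j+1}=y-\eta g_j$, with $g_j$ queried at $x_j$. Then $\nrm{x_{j+1}-x^\star}\le\frac12\nrm{x_j-x^\star}+\eta M$. Also $\nrm{y-x^\star}\le2\eta\nrm{\nabla f(y)}\le2\eta(\nrm{g_0}+M)$. Stop after $\lceil\log_2(2+2\nrm{g_0}/M)\rceil$ steps.
\end{proof}

We analyze \emph{ideal procedures}. These are algorithms that call a bounded oracle and may have the output of a subroutine overwritten by a coupled exact sample.

\begin{lemma}[Removing the idealization]\label{lem:transfer}
Suppose that, for every $(7M,2\nu,2b)$-bounded oracle, an ideal procedure makes at most $Q\ge1$ expected calls and has total variation error at most $\delta/4$. Suppose also that the probability that some overwrite changes a value is at most $\delta/8$. Then error $\delta$ is attainable with $2Q$ expected calls to such an oracle, or with $O(Q\log(Q/\delta))$ expected queries to an oracle of type $(M,\nu,b)$.
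\end{lemma}

\begin{proof}
Omit the overwrites, and return $0$ if the number of calls is about to exceed $4Q/\delta$. For the second claim, simulate each call by Lemma~\ref{lem:trim}, choosing $k=O(\log(Q/\delta))$ so that $(4Q/\delta)\cdot2e^{-k/8}\le\delta/8$. The real and ideal runs can be coupled to agree up to the cap, except with probability $\delta/4$. By Markov's inequality, the ideal run exceeds the cap with probability at most $\delta/4$. So the error is at most $3\delta/4$. The expected number of calls is at most $Q+(\delta/4)(4Q/\delta)=2Q$.
\end{proof}

\section{Technical tools}

We work in the setting of \eqref{eq:par}. The law $\Pi_y$ is $h^{-2}$-strongly log-concave, so it satisfies the log-Sobolev and Poincar\'e inequalities with constant $h^2$ \citep{BGL}. LSI constants are subadditive under convolution, so $\mu_h$ has constant at most $1/\alpha+h^2\le2/\alpha$. An LSI with constant $C$ implies $W_2^2\le2C\,D_{\mathsf{KL}}$ \citep{OV}. Hence
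\begin{equation}\label{eq:T2}
W_2^2(\rho,\Pi_y)\le2h^2\KL\rho{\Pi_y},\quad
W_2^2(\rho,\mu_h)\le\frac4\alpha\KL\rho{\mu_h},\quad
W_2^2(\rho,\gamma)\le2\KL\rho\gamma.
\end{equation}
In particular, a pair with finite KL divergence from $\Pi$ has finite second moments. Its marginals have finite entropy, because $f$ and $f_h$ grow at most quadratically.

We quote two results from optimal transport.

\begin{lemma}[{\citealp[Theorem 1.1]{Fathi}}]\label{lem:fathi}
If $V$ is centered, then $W_2^2(V,U)\le2\KL V\gamma+2\KL U\gamma$. Equivalently, when the second moments are finite, an optimal coupling satisfies
\[
\E\ip VU\ge S(V)+S(U)-d\log(2\pi).
\]
\end{lemma}

\begin{lemma}[{\citealp[Theorem 4.4]{McCann}; \citealp[Lemma 5.5.3]{AGS}}]\label{lem:jac}
Let $Z$ have density $\varrho$, and let $\varphi$ be convex and almost surely finite near $Z$. Then $\nabla\varphi(Z)$ has a density $\varrho'$ if and only if the Alexandrov Hessian $\nabla^2\varphi(Z)$ is almost surely invertible. In that case, $\varrho(Z)=\varrho'(\nabla\varphi(Z))\det\nabla^2\varphi(Z)$ almost surely.
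\end{lemma}

The next lemma will show that clipping creates almost no entropy, however large the momentum is.

\begin{lemma}\label{lem:clip}
Let $R\ge4$, $0\le a\le1/(2R)$, and $u\sim\mathsf{Exp}(1)$. For every $s\in\R$,
\[
\mathcal E(s,a):=a\phi(s)-a\,(1+a\zeta(s))\,\E\phi(s-au)\le e^{-R}.
\]
\end{lemma}

\begin{proof}
We have $\phi'(s)=(1+e^{R-s})^{-1}+(1+e^{R+s})^{-1}$, so $\phi'(s-au)\le e^{au}\phi'(s)$. Integration by parts gives
\[
\E\phi(s-au)=\phi(s)-a\,\E\phi'(s-au)\ge\phi(s)-\frac a{1-a}\,\phi'(s).
\]
Since $1+a\zeta\in[\frac12,\frac32]$ and $a\le1/8$, we get $\mathcal E\le a^2(2\phi'-\zeta\phi)$. This bound is even in $s$, so take $s\ge0$, where $\zeta\phi\ge0$.

If $s\le3$, then $2\phi'\le2(e^3+1)e^{-R}\le43e^{-R}$. If $s\ge3$, then $\zeta(s)\ge\zeta(3)\ge3-\log2>2$. Moreover $x/(1+x)\le\log(1+x)$ gives $\phi'\le\phi+2e^{-R}$, so $2\phi'-\zeta\phi\le4e^{-R}$. In both cases the claim follows from $a^2\le1/64$.
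\end{proof}

\begin{lemma}\label{lem:anchor}
For every $y$, the point $\tilde x$ in Algorithm~\ref{alg:turn} satisfies $W_2(\tilde x,\Pi_y)\le h$.
\end{lemma}

\begin{proof}
Let $q=\N(x^\star,h^2I)$, with $x^\star$ as in Lemma~\ref{lem:prox}. Then $\nabla\log(q/\Pi_y)=\nabla f-\nabla f(x^\star)$. By \eqref{eq:T2} and the LSI, $W_2^2(q,\Pi_y)\le h^4\cdot\beta^2h^2d$. So $W_2(\tilde x,\Pi_y)\le3h^2M+\beta h^3\sqrt d\le h$, by \eqref{eq:small}.
\end{proof}

\section{Proofs from Section~\ref{sec:upper}}

\subsection{Proof of Proposition~\ref{prop:reflect}}

Reflection is a bijection that preserves $\Pi$, so $(X,Y_+)$ also has divergence $H$. Write $\varphi_\pm=\varphi_{Y_\pm}$ and $Z_\pm=\nabla\varphi_\pm(Y_\pm)\sim\mu_h$. By the chain rule for KL divergence and \eqref{eq:T2},
\[
\nrm{\E[X\mid Y_\pm]-m(Y_\pm)}_2\le h\sqrt{2H},\qquad \nrm{Y_\pm-Z_\pm}_2\le2\sqrt{H/\alpha}.
\]
This proves $|\cC(X,Y_\pm)|\le3H/\tau$.

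Write $Y_\pm=X\pm hV$ and $U=(Z_+-Z_-)/(2h)$. By \eqref{eq:score}, $X-m(Y_\pm)=\mp hV+h^2\nabla f_h(Y_\pm)$. Convexity of $f_h$ and the identity $\E f_h(Z_\pm)=S(\mu_h)$ give
\begin{align}
\cC(X,Y_-)+\cC(X,Y_+)&=2\E\ip VU-2\E\nrm V^2+\sum_\pm\E\ip{\nabla f_h(Y_\pm)}{Y_\pm-Z_\pm}\notag\\
&\ge2\E\ip VU-2\E\nrm V^2+\sum_\pm\bigl(\E f_h(Y_\pm)-S(\mu_h)\bigr).\label{eq:r1}
\end{align}
It remains to bound $\E\ip VU$ from below.

\paragraph{Entropy of $U$.}
Given $X=x$, we have $U=\nabla\Phi_x(V)$ for the convex function
\[
\Phi_x(v)=\frac{\varphi_+(x+hv)+\varphi_-(x-hv)}{2h^2}.
\]
Its Hessian at $V$ is the average of the two matrices $\nabla^2\varphi_\pm(Y_\pm)$. By Lemma~\ref{lem:jac}, these are almost surely positive definite, and their log-determinants are integrable with means $S(\mu_h)-S(Y_\pm)$. Apply Lemma~\ref{lem:jac} to $\Phi_x$ and use concavity of $\log\det$ to get
\begin{equation}\label{eq:r2}
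S(U\mid X)\ge S(V\mid X)+\frac12\sum_\pm\bigl(S(\mu_h)-S(Y_\pm)\bigr).
\end{equation}
Here $S(V\mid X)$ is finite because $H$ is, and $S(U\mid X)<\infty$ because $\nrm U_2<\infty$.

\paragraph{Two couplings.}
Let $j=\E[V\mid X]$. Given $X$, the pair $(V-j,U)$ is optimally coupled, since $\Phi_X$ is convex. On an extended probability space, choose $V'$ so that, given $X$, it has the law of $V$ and $(j-V',U)$ is optimally coupled. Apply Lemma~\ref{lem:fathi} conditionally to both pairs and add:
\begin{equation}\label{eq:r3}
\E\ip{V-V'}U\ge2S(V\mid X)+2S(U\mid X)-2d\log(2\pi).
\end{equation}
Next, $X\pm hV'$ has the law of $Y_\pm$, and $Z_\mp\sim\mu_h$. Optimality of the Brenier couplings therefore gives
\[
\E\ip{X+hV}{Z_+}\ge\E\ip{X+hV'}{Z_-},\qquad
\E\ip{X-hV}{Z_-}\ge\E\ip{X-hV'}{Z_+}.
\]
Adding these yields $\E\ip{V+V'}U\ge0$. Together with \eqref{eq:r2} and \eqref{eq:r3}, this shows
\[
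2\E\ip VU\ge4S(V\mid X)-2d\log(2\pi)+\sum_\pm\bigl(S(\mu_h)-S(Y_\pm)\bigr).
\]
Substitute this into \eqref{eq:r1}. The proposition follows from the identities
\[
\KL{Y_\pm}{\mu_h}=\E f_h(Y_\pm)-S(Y_\pm),\qquad
H-\KL X\mu=\tfrac12\E\nrm V^2+\tfrac d2\log(2\pi)-S(V\mid X).
\]
\qed

\subsection{Proof of Proposition~\ref{prop:turn}}

Let $\cA=(Y,\tilde x,\hat g)$. Given $Y$, it is independent of $X$. Write $v(x,\omega)=h(G(x,\omega)-\hat g)/B(x)$, and let $\bar\xi(x)$ be the mean noise at $x$. The kicks form a point process with marks $(\omega,u)$ and intensity
\begin{equation}\label{eq:intensity}
B(x_t)\,\bigl(1+\vartheta(p_{t-},v(x_t,\omega))\bigr)\,e^{-u}\,dt\,d\omega\,du.
\end{equation}

\paragraph{Step 1: moments and notation.}
The quantity $\Gamma_t=\nrm{(x_t-Y)/h+h\hat g}^2+\nrm{p_t}^2$ is constant between kicks. Up to constants depending on the parameters, the kick rate is at most $1+\nrm{\tilde x-Y}+\nrm{\hat g}+\sqrt{\Gamma_t}$, and a kick changes $\Gamma_t$ by at most $1+\sqrt{\Gamma_t}$ in absolute mean. Since $X$ and $\cA$ are square integrable, stopping and Gr\"onwall's inequality show that the process does not explode and that $\sup_{t\le\pi}\E\Gamma_t<\infty$. These bounds justify the uses of \eqref{eq:intensity} below.

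Let $z_t=(x_t,p_t)$ and define
\[
K_t=\E\,\KL{\operatorname{Law}(z_t\mid\cA)}{\Pi_Y\otimes\gamma},\qquad
\bar\vartheta_t(x,\omega)=\E\bigl[\vartheta(p_t,v(x,\omega))\mid\cA,\ x_t=x\bigr].
\]
We take a jointly measurable version of $\bar\vartheta$ bounded by $1/2$. With an independent uniform $\omega$, put
\[
g_t=G(x_t,\omega),\quad v_t=v(x_t,\omega),\quad \vartheta_t=\vartheta(p_t,v_t),\quad
\Theta_t=\bar\vartheta_t(x_t,\omega),\quad D=\int_0^\pi\E\Theta_t^2\,dt.
\]
Thus $\Theta_t=\E[\vartheta_t\mid\cA,x_t,\omega]$.

\paragraph{Step 2: a backward path law.}
We use the familiar device of bounding entropy production by a comparison of forward and backward paths. Fix $t$ and condition on $\cA$. A path on $[0,t]$ is determined by $z_0$ and its list of kicks $(t_i,\omega_i,u_i)_i$. Let $v_i=v(x_{t_i},\omega_i)$, and let $p_i^-$ be the momentum before kick $i$. Given $z_0$, the list has Lebesgue density
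\[
F=\exp\Bigl(-\int_0^tB(x_r)\,\E_\omega(1+\vartheta_r)\,dr\Bigr)
\prod_iB(x_{t_i})\,\bigl(1+\vartheta(p_i^-,v_i)\bigr)\,e^{-u_i}.
\]
For a fixed list, the map $z_0\mapsto z_t$ is a composition of harmonic flows and shears $(x,p)\mapsto(x,p-u_iv(x,\omega_i))$. It is therefore a measurable bijection that preserves Lebesgue measure.

Define a second path law as follows. Draw $z_t\sim\Pi_Y\otimes\gamma$ and run the flow backward. Generate kicks with intensity $B(x_r)(1+\bar\vartheta_r(x_r,\omega))\,dr\,d\omega$. At a kick, move $p$ to $p+uv$, where the length $u>0$ has hazard rate $u\mapsto1+\vartheta(p+uv,v)$. This hazard rate is at least $1/2$, so the process does not explode, as in Step 1. Given $z_t$, the list has density
\[
\widetilde F=\exp\Bigl(-\int_0^tB(x_r)\,\E_\omega(1+\Theta_r)\,dr\Bigr)
\prod_iB(x_{t_i})\,\bigl(1+\bar\vartheta_{t_i}(x_{t_i},\omega_i)\bigr)\bigl(1+\vartheta(p_i^-,v_i)\bigr)\,e^{-u_i-I_i},
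\]
where $I_i=\int_0^{u_i}\vartheta(p_i^--u'v_i,v_i)\,du'$.

The density of $\Pi_Y\otimes\gamma$ is proportional to $e^{-\cH}$, where $\cH(x,p)=f(x)+\nrm{x-Y}^2/(2h^2)+\nrm p^2/2$. Data processing from paths to their endpoints, followed by averaging over $\cA$, gives
\begin{equation}\label{eq:dp}
K_t\le K_0+\E\bigl[\cH(z_t)-\cH(z_0)+\log(F/\widetilde F)\bigr].
\end{equation}

\paragraph{Step 3: entropy balance.}
Between kicks,
\[
\frac d{dr}\cH(z_r)=h\ip{p_r}{\nabla f(x_r)-\hat g}
=B(x_r)\,\E_\omega\ip{p_r}{v_r}-h\ip{p_r}{\bar\xi(x_r)}.
\]
Write $a=\nrm{v_r}$ and $s=\ip{p_r}{v_r}/a$, with $s=0$ if $a=0$. Then $\ip{p_r}{v_r}-\vartheta_r=a\phi(s)$. So the continuous part of the bracket in \eqref{eq:dp} accumulates at rate
\[
B(x_r)\,\E_\omega[a\phi(s)+\Theta_r]-h\ip{p_r}{\bar\xi(x_r)}.
\]
A kick of length $u$ changes $\cH$ by $-\int_0^ua\,(s-au')\,du'$. It adds $\int_0^ua\,\zeta(s-au')\,du'-\log(1+\bar\vartheta_r)$ to $\log(F/\widetilde F)$. The total is
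\[
-\int_0^ua\,\phi(s-au')\,du'-\log(1+\bar\vartheta_r).
\]
Averaged over $u\sim\mathsf{Exp}(1)$, the integral equals $a\,\E_u\phi(s-au)$. Summing over kicks with \eqref{eq:intensity}, and conditioning on $(\cA,x_r,\omega)$ in the logarithmic term, shows that the expectation in \eqref{eq:dp} equals
\[
\int_0^t\E\Bigl[B(x_r)\bigl\{\mathcal E(s,a)+\Theta_r-(1+\Theta_r)\log(1+\Theta_r)\bigr\}-h\ip{p_r}{\bar\xi(x_r)}\Bigr]dr.
\]
We have $B\ge1$, and $(1+x)\log(1+x)-x\ge x^2/3$ for $|x|\le1/2$. Lemma~\ref{lem:clip} now gives
\begin{equation}\label{eq:balance}
K_t+\frac13\int_0^t\E\Theta_r^2\,dr\le K_0+\int_0^t\bigl(e^{-R}\,\E B(x_r)-h\,\E\ip{p_r}{\bar\xi(x_r)}\bigr)\,dr.
\end{equation}
In particular, $k_*=\sup_{t\le\pi}\sqrt{K_t}$ is finite.

\paragraph{Step 4: proof of (a) and (c).}
By \eqref{eq:T2}, we can couple $x_t$ with a point $x_t^\circ$ that has law $\Pi_Y$ given $\cA$, so that
\begin{equation}\label{eq:couple}
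\nrm{x_t-x_t^\circ}_2\le h\sqrt{2K_t}.
\end{equation}
The total variance of $\Pi_y$ is at most $h^2d$. With Lemma~\ref{lem:anchor}, this gives $\E\nrm{x_t-\tilde x}\le h(\sqrt{2K_t}+3\sqrt d)$. By \eqref{eq:small},
\begin{equation}\label{eq:rate}
\E B(x_t)\le2+\sqrt{K_t/(d+\Delta)}.
\end{equation}
The last inequality of \eqref{eq:T2} gives $\nrm{\E[p_t\mid\cA,x_t]}_2\le\sqrt{2K_t}$. So the integrand on the right of \eqref{eq:balance} is at most
\[
\tau\eps^2(2+k_*)+\sqrt2\,\tau\eps k_*\le3\tau\eps\,(k_*+\eps).
\]
Hence $k_*^2\le K_0+10\tau\eps(k_*+\eps)$. Since $\tau\le1/20$ and $K_0\le H$, this implies $k_*\le2\sqrt H+\eps$. Returning to \eqref{eq:balance}, we get
\[
K_\pi+D/3\le K_0+20\tau\eps\,(\sqrt H+\eps).
\]
Now $H=\KL Y{\mu_h}+K_0$ and $\KL{(X',Y)}\Pi\le\KL Y{\mu_h}+K_\pi$, which proves (a).

By \eqref{eq:rate}, the clock rings $O(1+\sqrt{H/(d+\Delta)})$ times in expectation. Integration by parts gives $\E_\mu\nrm{\nabla f}^2\le\beta d$. With \eqref{eq:T2}, this yields
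\[
\E\nrm{\nabla f(Y)}\le\sqrt{\beta d}+\beta h\sqrt d+2\beta\sqrt{H/\alpha}\lesssim M(\sqrt d+\sqrt{\kappa H}).
\]
Lemma~\ref{lem:prox} and Jensen's inequality complete the proof of (c).

\paragraph{Step 5: proof of (b).}
Let $w=Y-\nabla\varphi_Y(Y)$. It is a function of $Y$, and $\nrm w_2\le2\sqrt{H/\alpha}$. The quantity $(x_t-Y)\cos t-hp_t\sin t$ has derivative $h^2\hat g\sin t$ between kicks, and it jumps by $hu_iv_i\sin t_i$ at kick $i$. Therefore
\[
X+X'-2Y=-h^2\int_0^\pi\hat g\sin t\,dt-h\sum_iu_iv_i\sin t_i.
\]
Take the inner product with $w$ and use \eqref{eq:score} and \eqref{eq:intensity}. Conditioning on $(\cA,x_t,\omega)$ replaces $\vartheta_t$ by $\Theta_t$, so
\begin{equation}\label{eq:force}
\cC(X,Y)+\cC(X',Y)=-\int_0^\pi\E\Bigl[(1+\Theta_t)\ip w{g_t-\nabla f_h(Y)}-\Theta_t\ip w{\hat g-\nabla f_h(Y)}\Bigr]\sin t\,dt.
\end{equation}
We split $g_t-\nabla f_h(Y)$ into three parts and bound their contributions to the expectation.
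\begin{itemize}
\item The noise $g_t-\nabla f(x_t)$ contributes at most $\nrm w_2\,(b+\nu\nrm{\Theta_t}_2)$.
\item The difference $\nabla f(x_t)-\nabla f(x_t^\circ)$ contributes at most $\frac32\nrm w_2\,\beta h\sqrt{2K_t}$, by \eqref{eq:couple}.
\item Given $Y$, the variable $\ip w{\nabla f(x_t^\circ)-\nabla f_h(Y)}$ is centered, by \eqref{eq:score}. Its variance is at most $\beta^2h^2\nrm w^2$, by the Poincar\'e inequality. It contributes at most $\nrm w_2\,\beta h\nrm{\Theta_t}_2$.
\end{itemize}
Split $\hat g-\nabla f_h(Y)$ in the same way, using Lemma~\ref{lem:anchor} for each value of $Y$. This gives $\nrm{\ip w{\hat g-\nabla f_h(Y)}}_2\le(\nu+2\beta h)\nrm w_2$. Thus \eqref{eq:force} has absolute value at most a numerical constant times
\[
\nrm w_2\,\bigl(b+\beta hk_*+(\nu+\beta h)\sqrt D\bigr).
\]
Both $k_*$ and, by (a), $\sqrt D$ are at most $2(\sqrt H+\eps)$. This proves (b).\qed

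\subsection{Proof of Theorem~\ref{thm:main}}

\begin{lemma}[One epoch]\label{lem:epoch}
Let $H_0=\KL{X_0}\mu<\infty$ and $\Lambda=\sqrt{H_0}+40A\eps$. In Algorithm~\ref{alg:epoch}, every pair $(X_k,Y_k)$ has KL divergence at most $\Lambda^2$ from $\Pi$. The output $X_{\rm out}$ satisfies $\KL{X_{\rm out}}\mu\le(0.9\Lambda)^2$.
\end{lemma}

\begin{proof}
Continue the chain to step $n$. Let $H_k=\KL{(X_k,Y_k)}\Pi$, which agrees with $H_0$ at $k=0$. Let $D_k$ be the number from Proposition~\ref{prop:turn} for the input $(X_k,Y_{k+1})$, whose divergence is also $H_k$. Part (a) implies $\sqrt{H_{k+1}+\eps^2}\le\sqrt{H_k+\eps^2}+15\tau\eps$. Since $n\tau\le2A$, we have $\sqrt{H_k}+\eps\le\Lambda$ for all $k\le n$. Summing (a) then gives
\[
\sum_{k<n}D_k\le3(H_0+40A\eps\Lambda)\le6\Lambda^2.
\]
Put $\cC_k=\cC(X_k,Y_k)$ and $e_k=\cC(X_k,Y_{k+1})+\cC_{k+1}$. By Proposition~\ref{prop:reflect},
\[
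\KL{Y_k}{\mu_h}+4\KL{X_k}\mu\le4\Lambda^2+\cC_k-\cC_{k+1}+e_k.
\]
Average over $k<n$. The telescoping terms contribute at most $6\Lambda^2/(n\tau)\le6\Lambda^2/A$. By Proposition~\ref{prop:turn}(b), Cauchy--Schwarz, and \eqref{eq:small},
\[
\frac1n\sum_{k<n}|e_k|\le C_0\Lambda^2\Bigl(\frac{\beta h}{\sqrt\alpha}+\frac\eps\Lambda+\sqrt{\frac{6\nu^2}{\alpha n}}\Bigr)\le\frac{4C_0\Lambda^2}A.
\]
By data processing, a draw from $\Pi_{Y_k}$ has divergence at most $\KL{Y_k}{\mu_h}$ from $\mu$. Convexity of KL divergence now gives
\[
\KL{X_{\rm out}}\mu\le\frac15\Bigl(4+\frac{6+4C_0}A\Bigr)\Lambda^2\le0.81\Lambda^2
\]
for large $A$.
\end{proof}

The conditional draw uses the construction of \citet[Theorem 3.2]{CCDR}. We include a proof because our oracle is biased.

\begin{lemma}[Conditional draw]\label{lem:fors}
For every $y$, one can sample from $\Pi_y$ up to total variation error $C_1(hb+e^{-R})$, using one application of Lemma~\ref{lem:prox} and $O(1)$ further calls in expectation. The constant $C_1$ is independent of $A$.
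\end{lemma}

\begin{proof}
Compute $\bar x$ with $\eta=h^2$ and condition on it. Put $\bar g=(y-\bar x)/h^2$ and $\psi(z)=f(\bar x+hz)-h\ip{\bar g}z$. In the coordinate $z=(x-\bar x)/h$, the law $\Pi_y$ is proportional to $\gamma e^{-\psi}$. Given $z$, draw $z'\sim\gamma$ and a uniform $t\in[0,\pi/2]$. Set $z_t=z\sin t+z'\cos t$, query $g$ at $\bar x+hz_t$, and let
\[
W=-\tfrac\pi2\,h\ip{\dot z_t}{g-\bar g}.
\]
Define $W^\circ$ in the same way with the exact gradient. Then $\ell(z):=\E[W^\circ\mid z]=\E_\gamma\psi-\psi(z)$. Let $\widehat W$ be $W$ clipped to $[-1,1]$, and let $\hat\ell(z)=\E[\widehat W\mid z]$.

First-order rejection sampling \citep{FORS} proposes $z\sim\gamma$, draws a $\mathsf{Poisson}(2)$ number of independent copies of $\widehat W$, and accepts with probability $\prod_i(1+\widehat W_i)/2$. Given $z$, the acceptance probability is $e^{\hat\ell(z)-1}\ge e^{-2}$. So the expected cost is $O(1)$ and the output law is proportional to $\gamma e^{\hat\ell}$.

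When $z\sim\gamma$, the vector $\dot z_t$ is standard Gaussian and independent of $(z_t,g)$. Also $h\nrm{g-\bar g}\le6hM+\beta h^2\nrm{z_t}$. By \eqref{eq:small}, for large $A$,
\[
\E e^{2R|W|}\le2\,\E\exp\bigl(10R^2(36h^2M^2+\beta^2h^4\nrm{z_t}^2)\bigr)\le3.
\]
The same holds for $W^\circ$. Hence $\nrm{e^\ell}_{L^2(\gamma)}\le\sqrt3$, and
\[
\nrm{\ell-\hat\ell}_{L^2(\gamma)}\le\tfrac\pi2hb+\nrm{(|W|-1)_+}_2\le\tfrac\pi2hb+\sqrt3\,e^{-R}.
\]
The total variation error is at most $\E_\gamma|e^\ell-e^{\hat\ell}|/\E_\gamma e^{\hat\ell}\le e(\sqrt3+e)\nrm{\ell-\hat\ell}_{L^2(\gamma)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use \eqref{eq:par} with the bounded-oracle parameters $(\max\{7M,\sqrt\beta\},2\nu,2b)$, which we rename $(M,\nu,b)$. This changes $N$ by a constant factor. Taking $c=1/(2A^2)$ ensures $b\le\sqrt\alpha\,\eps$.

The ideal procedure runs $\lceil R\rceil$ epochs. For each conditional draw it runs Lemma~\ref{lem:fors} and overwrites the result by a maximally coupled exact draw. The probability that some overwrite changes a value is at most $2C_1\lceil R\rceil\tau\eps\le\delta/8$.

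By Lemma~\ref{lem:epoch}, the square root of the KL divergence after $i$ epochs is at most $0.9^i\sqrt\Delta+360\delta/A$. Since $\sqrt\Delta\le N^2$, Pinsker's inequality gives final error at most $\delta/4$ for large $A$.

All joint divergences along the run are $O(\Delta+1)$. By Proposition~\ref{prop:turn}(c), each half-turn therefore costs $O(\log N)$ expected calls. The bound on $\E\nrm{\nabla f(Y)}$ in Step 4 gives the same cost for each conditional draw. There are $O(NR^2)$ such operations, so the ideal procedure makes $O(NR^3)$ expected calls. Lemma~\ref{lem:transfer} proves the first claim.

Now let $f$ be $\alpha$-strongly convex with minimizer $x_{\min}$. We begin the ideal procedure with stochastic gradient descent, $x_{k+1}=x_k-\eta g_k$, where $\eta=1/(4\beta+\nu^2)$. Put
\[
a_k=\E\nrm{x_k-x_{\min}}^2,\qquad
s_k=\E\ip{\nabla f(x_k)}{x_k-x_{\min}}\ge\max\{\alpha a_k,\ \E f(x_k)-\min f\}.
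\]
Co-coercivity gives $\E\nrm{g_k}^2\le2\beta s_k+2d\nu^2$. Since $b^2\le\alpha$,
\[
a_{k+1}\le a_k-2\eta s_k+2\eta b\sqrt{a_k}+2\eta^2(\beta s_k+d\nu^2)\le a_k-\eta s_k+4\eta d.
\]
After $\lceil\log(2+\alpha r_0^2)/(\alpha\eta)\rceil$ steps we have $a_k\le5d/\alpha$. Over the next $\lceil1/(\alpha\eta)\rceil$ steps, the average of $s_k$ is at most $9d$. Smoothness and strong convexity give, for every $x$,
\begin{equation}\label{eq:init}
\KL{\N(x,\beta^{-1}I)}\mu\le f(x)-\min f+\tfrac d2\log\kappa.
\end{equation}
Centering this Gaussian at a uniformly chosen one of those iterates gives $\Delta=9d+\frac d2\log\kappa$. Since $1/(\alpha\eta)\le4N$, the extra cost is $O(N\log(2+\alpha r_0^2))$ calls. Lemma~\ref{lem:transfer} proves the second claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

Let $\mu_k$ be the law of the exact proximal sampler after $k$ steps of size $\eta=1/(2\beta)$. \citet{CCSW} prove the following. Under an LSI, each step contracts KL divergence by $(1+\eta/C_{\mathsf{LSI}})^{-2}$. Under a Poincar\'e inequality, each step contracts $\chi^2$ by $(1+\eta/C_{\mathsf{PI}})^{-2}$. Under log-concavity, $\KL{\mu_k}\mu\le W_2^2(\mu_0,\mu)/(k\eta)$. In each case $\TV{\mu_T}\mu\le\delta/4$.

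Work with a bounded oracle, renaming its parameters as above. The conditional potential $f(x)+\beta\nrm{x-y}^2$ is $\beta$-strongly convex and $3\beta$-smooth, and it has a gradient oracle with the same noise. Lemma~\ref{lem:prox} finds a point within $3M/(2\beta)$ of its minimizer. By \eqref{eq:init}, this gives an initial law with KL divergence at most $d+4M^2/\beta$.

The proof of Theorem~\ref{thm:main}, with the first conclusion of Lemma~\ref{lem:transfer}, then samples the conditional law to error $\delta/(8T)$. It uses $\tO(d^{1/4}+M/\sqrt\beta+\nu^2/\beta)$ expected calls, uniformly in $y$. Our ideal procedure overwrites each such sample by a maximally coupled exact one, so it follows the exact proximal sampler.

It remains to count the calls made by Lemma~\ref{lem:prox}. Data processing gives $\log(1+\chi^2(\mu_k\,\|\,\mu))\le\Delta$. Under this condition, \citet[Lemma C.6]{CCDR} show that $\nrm{\nabla f}^2\le64\beta(d+\Delta+t)$ with $\mu_k$-probability at least $1-e^{-t}$. Hence $\E\nrm{\nabla f(Y_k)}\lesssim\sqrt{\beta(d+\Delta)}$, and each proximal computation costs $O(\log(2+d+\Delta))$ expected calls. Lemma~\ref{lem:transfer} completes the proof.\qed

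\section{Proofs from Section~\ref{sec:lower}}

By rescaling, assume $\alpha=1$. For the target $\N(\theta,I)$, our oracles answer a query $x$ with $x-Z$, where the vectors $Z$ are i.i.d.\ with mean $\theta$. The noise is $\xi=\theta-Z$.

Fix $k\le d$, $q\in(0,1]$, and $L>0$. For $s\in\{\pm1\}^k$, let $Z=0$ with probability $1-q$. Otherwise let $Z=Ls_ie_i$, with $i$ uniform in $\{1,\dots,k\}$. Then
\begin{equation}\label{eq:spike}
\theta=t\sum_{i\le k}s_ie_i\ \text{ with }\ t=\frac{qL}k,\qquad
\E\nrm\xi^2\le qL^2,\qquad \E\xi\xi^\top\preceq\frac{qL^2}k\,I.
\end{equation}
If $q=1$, then also $\nrm\xi^2=L^2(1-1/k)$ almost surely. If $t\le1$, then $\nrm\theta^2\le d$.

\begin{lemma}\label{lem:signs}
Suppose $t\le1$ and $24\delta\le\min\{1,t\sqrt k\}$. If an algorithm has error at most $\delta$ and makes at most $Q$ expected queries for every $s$, then $Q\ge L/6$.
\end{lemma}

\begin{proof}
Let $\lambda=1/(2\max\{\sqrt k,tk\})$, so that $12\delta\le tk\lambda\le1/2$. Consider the test function
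\[
\psi_s(x)=\sin\Bigl(\lambda\sum_{i\le k}s_i\operatorname{sign}(x_i)\Bigr).
\]
Under the target, the variables $s_i\operatorname{sign}(x_i)$ are independent signs with a common mean $r\in[t/2,t]$. So $\E\psi_s$ is the imaginary part of $(\cos\lambda+\mathrm i\,r\sin\lambda)^k$. This number has modulus at least $1-k\lambda^2/2\ge7/8$. Its argument is
\[
k\arctan(r\tan\lambda)\in[kr\lambda,\ kr\tan\lambda]\subseteq[tk\lambda/2,\ 1].
\]
Hence $\E\psi_s\ge tk\lambda/3$ under the target. The output $\widehat X$ must therefore satisfy $\E\psi_s(\widehat X)\ge tk\lambda/3-2\delta\ge tk\lambda/6$ for every $s$.

Now draw $s$ uniformly, and let $\mathcal I$ be the set of coordinates revealed by nonzero values of $Z$. Each query has $Z\ne0$ with probability $q$, independently of the past, so $\E|\mathcal I|\le qQ$. Given the transcript and the algorithm's randomness, the signs outside $\mathcal I$ are independent and uniform. Since the sine is odd and $1$-Lipschitz, $\E\psi_s(\widehat X)\le\lambda\,\E|\mathcal I|\le\lambda qQ$. Thus $Q\ge tk/(6q)=L/6$.
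\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k=\lceil\sigma^2/\nu^2\rceil$. Then $k\le d$ and $k\le2\sigma^2/\nu^2$.

\emph{Light tails.} Put $\sigma'=\sigma/2$ and $\nu'=\nu/2$. Noise that is bounded by $\sigma'$ and has covariance at most $\nu'^2I$ belongs to Example~\ref{ex:light}.

Suppose first that $\nu'^2\le\sigma'$. Take $q=1$ and $L=\sigma'$. Then $t\le\nu'^2/\sigma'\le1$ and $t\sqrt k\ge\nu'/\sqrt2\ge24\delta$. Lemma~\ref{lem:signs} gives $Q\ge\sigma'/6\gtrsim\sigma+\nu^2$.

Suppose instead that $\nu'^2>\sigma'$, so that $\nu'>1$. We use the usual two-point argument. Let $\theta=\pm e_1/4$, and let $Z\in\{\pm\nu'e_1/2\}$ have mean $\theta$. Then $\nrm\xi\le\nu'$, and the KL divergence between the two laws of $Z$ is at most $4/(3\nu'^2)$. The targets are at total variation distance more than $0.19$, so the outputs are at distance at least $0.14$. The chain rule for the stopped transcript and Pinsker's inequality give $4Q/(3\nu'^2)\ge2(0.14)^2$. Again $Q\gtrsim\sigma+\nu^2$.

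\emph{Finite variance.} Take $L=\sigma^2/(24\delta\sqrt k)$ and $q=\sigma^2/L^2$. Then $L\ge\sigma\nu/(34\delta)\ge\sigma$, so $q\le1$. By \eqref{eq:spike}, the oracle belongs to Example~\ref{ex:var}, and $t\sqrt k=24\delta\le1$. Lemma~\ref{lem:signs} gives $Q\gtrsim\sigma+\sigma\nu/\delta$.

\emph{Finite $p$-th moment.} Here $k=1$. Take $L=((\sigma/2)^p/(24\delta))^{1/(p-1)}$ and $q=24\delta/L$. Since $\sigma\ge48\delta$, we have $q\le1$. Also $t=24\delta$, and $\E\nrm\xi^p\le2^pqL^p=\sigma^p$. Lemma~\ref{lem:signs} gives $Q\ge L/6$. The light-tailed instances above also belong to Example~\ref{ex:p}, and with $\nu=\sigma$ they give $Q\gtrsim\sigma^2$. Together these two bounds prove the last case.
\end{proof}

\end{document}
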